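\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\title{Ergodic averages with additive and multiplicative weights in $L^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the pointwise ergodic theorem in $L^1$ for general classes of unbounded additive and multiplicative weights. It holds for every nonzero additive function $g\ge0$ with $g(p^j)\ll j\sum_{p'\le p}g(p')/p'$, for example for the number of prime factors taken from an arbitrary set of primes. If $w$ is a divisor-bounded multiplicative function with bounded $q$-th means for some $q>1$, then
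$$\frac1N\sum_{n\le N}w(n)f(T^nx)$$
converges a.e.\ for every ergodic system and every $f\in L^1$ if and only if $w$ has a mean value on every arithmetic progression. The main tool is a weak $(1,1)$ maximal form of the exponential Tur\'an--Kubilius inequality.
\end{abstract}

\section{Introduction}

Answering a question of C. Cuny and M. Weber \cite{CW}, Z. Buczolich \cite{B} proved that the prime divisor functions $\omega$ and $\Omega$ are good weights for the pointwise ergodic theorem in $L^1$. We show that this is a case of a general fact about additive and multiplicative functions.

Let $T$ be a measure preserving transformation of a probability space $(X,\mathcal A,\mu)$. For an arithmetic function $g\ge0$ put
$$S_{g,N}=\sum_{n\le N}g(n),\qquad \mathcal M_{g,N}f(x)=\frac1{S_{g,N}}\sum_{n\le N}g(n)f(T^nx).$$
We call $g$ a \emph{good weight in $L^1$} if $\mathcal M_{g,N}f$ converges a.e.\ whenever $T$ is ergodic and $f\in L^1$. A function $w$ is \emph{divisor-bounded} if $|w|\le\tau^k$ for some $k$, where $\tau$ is the divisor function.

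Theorem \ref{thadd} says that a nonzero additive function $g\ge0$ is a good weight in $L^1$ as soon as $g(p^j)\ll j\sum_{p'\le p}g(p')/p'$. No regularity of the values $g(p)$ and no rate of growth of the mean are assumed. Theorem \ref{thmult} concerns divisor-bounded multiplicative functions. It gives the criterion stated in the abstract, and it shows that such a function $w\ge0$ is a good weight in $L^1$ if $\sum_p(w(p)-1)^2/p<\infty$. The maximal Tur\'an--Kubilius inequality is Proposition \ref{propTK}.

For weights with bounded $q$-th means, H\"older's inequality reaches only the dual space $L^{q'}$. For general Besicovitch weights a duality restriction is necessary, see Demeter and Jones \cite{DJ}. For our weights there is no such restriction, even at the endpoint. Cuny and Weber \cite{CW} treated a class of additive functions with $g(p)=1$ in $L^r$, $r>1$, and additive functions whose standard deviation is of smaller order than their mean in $L^r$, $r>2$. In $L^1$ they treated Dirichlet convolutions such as $1*b$, under a condition stronger than $\sum|b(n)|/n<\infty$. For integrable i.i.d.\ variables, strong laws with additive or multiplicative weights are due to Berkes and Weber \cite{BW}, Fukuyama and Komatsu \cite{FK}, and Berkes, M\"uller and Weber \cite{BMW}. In general the step from $L^r$, $r>1$, to $L^1$ can fail. It fails for the squares \cite{BM} and for the primes \cite{L}.

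The proof in \cite{B} adds up estimates for single dyadic scales. This works because the very large values of $\omega$ become rare at a summable rate. Our weights can be large on the same residue classes at all scales, so the scales must be treated together. At scale $N$ we divide the primes into three ranges. Those below a constant times $\log N$ are handled by a fourth moment inequality, Lemma \ref{lemfour}. Its proof is a bisection of Rademacher--Menshov type in which no logarithm is lost. The primes up to about $(\log N)^3$ are handled by Doob's inequality along a random modulus; random selections of primes also occur in the work of Ionescu and Wainger \cite{IW}. For the remaining primes we majorize the weight by high powers of an additive function. We then use C. Fefferman's correlation argument \cite{F}, which Urban and Zienkiewicz \cite{UZ} adapted to the integers.

We do not decide whether $\tau$ itself is a good weight in $L^1$. It is good in $L^r$ for $r>1$ by \cite{CW}, but after normalization it has no bounded moment of order greater than one.

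\section{Preliminary results}

The letter $p$ denotes a prime and $d$ a squarefree number. We use the estimates of Chebyshev and Mertens freely, including $\prod_{p\le y}p\le4^y$. For these, the large sieve and the Tur\'an--Kubilius inequality, see \cite{T}. Put
$$\xi_p(n)=\one_{p\mid n}-\frac1p,\qquad \xi_d=\prod_{p\mid d}\xi_p .$$
Over a full period the $\xi_p$ are independent and have mean zero. For complex $u$ with $|u|\le L$ we have
\begin{equation}\label{exp}
e^{u\xi_p}=\alpha_p(u)+\beta_p(u)\xi_p,\qquad \alpha_p(u)=1+O_L(|u|^2/p),\quad \beta_p(u)\ll_L|u|,
\end{equation}
where $\alpha_p(u)=e^{-u/p}(1+(e^u-1)/p)$. For real $u$ it follows that
\begin{equation}\label{expreal}
e^{u\xi_p}=\alpha_p(u)(1+\ep_p\xi_p),\qquad \ep_p\ll_L|u|,\quad 1\le\alpha_p(u)\le e^{(e^u-1-u)/p}.
\end{equation}
Let $S=\sum u_p\xi_p$ be a finite sum with $|u_p|\le L$ and $\sum u_p^2/p\le\Psi$. Cauchy's formula for $e^{\zeta S}$ on $|\zeta|=2$ and \eqref{exp} give, with $C=C(L)$,
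\begin{equation}\label{power}
\frac{S^m}{m!}=\sum_{\omega(d)\le m}\gamma(d)\xi_d,\qquad |\gamma(d)|\le2^{-m}e^{C\Psi}\prod_{p\mid d}C|u_p| .
\end{equation}

We recall two known results. The first is the lemma of Stein and N. Weiss \cite{SW}. If $F_s\ge0$ and $\mu\{F_s>\lambda\}\le1/\lambda$ for all $s$ and $\lambda$, and if $c_s>0$ and $\sum c_s(1+|\log c_s|)<\infty$, then $\mu\{\sum c_sF_s>\lambda\}\ll1/\lambda$. The second is a case of Bourgain's double recurrence theorem \cite{Bo}. If $T$ is ergodic and $f\in L^\infty$ is orthogonal to all eigenfunctions, then for a.e.\ $x$ the sequence $F(n)=f(T^nx)$ satisfies
\begin{equation}\label{corr}
\lim_{M\to\infty}\frac1M\sum_{m\le M}F(pm)\overline{F(p'm)}=0\quad\text{for all primes }p\ne p'.
\end{equation}
As in \cite{FH}, we combine this with the argument of Daboussi and K\'atai \cite{K}. We need a version for unbounded weights.

\begin{lemma}\label{lemDK}
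Let $F$ be a bounded sequence satisfying \eqref{corr}. Suppose that for some $q>1$ and bounded numbers $c_p$ the weights $w_N(n)$ satisfy
$$\sum_{n\le M}|w_N(n)|^q\ll M\ \ (M\le N),\qquad \limsup_{N\to\infty}\frac1N\sum_{m\le N/p}|w_N(pm)-c_pw_N(m)|\ll\frac1{p^2}.$$
Then $\sum_{n\le N}w_N(n)F(n)=o(N)$.
\end{lemma}

\begin{proof}
We may assume $q\le2$. Fix a large power of two $y$ and put $\ell=\sum_{p<y}1/p$. By \eqref{exp} with $u=\pm\ell^{-1/2}$, the periodic function $\sum_{p<y}\xi_p$ has $L^{q'}$ norm $O(\sqrt\ell)$. Hence for large $N$
$$\ell\sum_{n\le N}w_N(n)F(n)=\sum_{p<y}c_p\sum_{m\le N/p}w_N(m)F(pm)+O(N\sqrt\ell).$$
For a power of two $Q<y$ let $G(m)$ be the sum of $c_pF(pm)$ over $Q\le p<2Q$, $p\le N/m$. Then $G\ll Q$, and $\sum_m|G(m)|^2\ll N$ for large $N$ by \eqref{corr}. By H\"older's inequality these primes contribute
$$\ll(N/Q)^{1/q}(Q^{q'-2}N)^{1/q'}=NQ^{-1/q'}.$$
This is summable over $Q$. It remains to let $y\to\infty$.
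\end{proof}

The maximal inequalities will be proved on the integers. Let $\ph:\Z\to[0,\infty)$ have finite support. By an interval we mean a dyadic interval $[r2^j,(r+1)2^j)\cap\Z$. Write $\ph(I)=\sum_{n\in I}\ph(n)$, and for a kernel $V$ on $\Z$ put
$$V[\ph,I](x)=\frac1{|I|}\sum_{n\in I}\ph(n)V(n-x).$$
The letter $J$ runs over the powers of two from a large absolute constant $J_0$ on. An interval belongs to \emph{block} $J$ if $2^J\le|I|<2^{2J}$. For a family $V=(V_J)$ of nonnegative kernels, $\|V\|_*$ is the least constant such that for all $\ph$ and $\lambda>0$
$$\#\{x:V_J[\ph,I](x)>\lambda\text{ for some $J$ and some $I\ni x$ of block }J\}\le\|V\|_*\frac{\|\ph\|_1}\lambda .$$
We have $\|1\|_*\le1$ and $\|V+V'\|_*\le2\|V\|_*+2\|V'\|_*$.

Call $I$ \emph{good} if $\ph(I')\le|I'|$ for every interval $I'\supseteq I$. The other intervals cover at most $\|\ph\|_1$ points. So, by homogeneity, $\|V\|_*\ll\lambda$ follows once we know that for every $\ph$ the level $\lambda$ is exceeded on good intervals at only $O(\|\ph\|_1)$ points. Let $\sigma(n)$ be the length of the smallest good interval containing $n$. Then $\ph(n)\le\sigma(n)$, and therefore
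\begin{equation}\label{diag}
\sum_{I\ni n,\ |I|\ge K\sigma(n)}\frac{\ph(n)^2}{|I|}\le\frac{2\ph(n)}K\qquad(K\ge1).
\end{equation}

We begin with the small primes. A \emph{forest} is a finite family $\T$ of intervals of length at least $2$ which contains every interval lying between two of its members. Its set of \emph{leaves} $\partial\T$ consists of the halves of members which are not members. The leaves partition $\bigcup\T$. If $u_I$ is the mean over $I$ of a function on $\Z$, then Doob's inequality reads
\begin{equation}\label{doob}
\sum_x\max_{x\in I\in\T}|u_I|^2\le4\sum_{I\in\partial\T}|I|\,|u_I|^2 .
\end{equation}
By Jensen's inequality, the right side does not increase when we pass to a subforest.

Let $P$ be a finite set of primes, and let $\ell_p$, $p\in P$, be nondecreasing positive numbers. Suppose that $v_p=1+\ep_p\xi_p\ge0$ and $|\ep_p|\le L$, and put $\psi=\psi(P)=\sum_{p\in P}\ep_p^2/p$. Let $z=(z_p)$ be uniformly distributed in $\prod_{p\in P}\Z/p\Z$, and let $\mathcal F_p$ be generated by the $z_{p'}$ with $p'\le p$. Define
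$$D_{I,p}(z)=\frac1{|I|}\sum_{n\in I}\ph(n)\,\ep_p\xi_p(n-z_p)\prod_{p'<p}v_{p'}(n-z_{p'}).$$
For fixed $I$ these are martingale differences. We are interested in
$$Y_I(z)=\sum_{\ell_p\le|I|}D_{I,p}(z)=\frac1{|I|}\sum_{n\in I}\ph(n)\Big(\prod_{\ell_p\le|I|}v_p(n-z_p)-1\Big).$$
For a forest $\T$ put
$$\T_p=\{I\in\T:|I|\ge\ell_p\},\qquad \Q=\sum_{p\in P}\ \sum_{I\in\partial\T_p}|I|\,\E D_{I,p}^2 .$$
Suppose that $\ph(I)\le\Theta|I|$ for all $I\in\T$. Then the means over the leaves are at most $2\Theta$. Since $\E D_{I,p}^2\le e^\psi(\ep_p^2/p)(\ph(I)/|I|)^2$, we get
\begin{equation}\label{Qtriv}
\Q\le2\psi e^\psi\Theta\,\ph\big(\textstyle\bigcup\T\big)\le2\psi e^\psi\Theta^2\,\#\bigcup\T .
\end{equation}
A family of functions $h_I(z)\ge0$, $I\in\T$, is \emph{admissible} if
\begin{equation}\label{adm}
\sum_{I\in\T_p,\ I\subseteq H}|I|\,\E(h_I\mid\mathcal F_p)\le|H|\quad\text{for every $p\in P$ and every interval }H.
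\end{equation}
If $U_I\ge0$ are $\mathcal F_p$-measurable, we can apply \eqref{adm} to the maximal intervals with $U_I>\lambda$ and integrate in $\lambda$. This gives
\begin{equation}\label{carl}
\sum_{I\in\T_p}|I|\,\E(h_IU_I)\le\E\sum_x\max_{x\in I\in\T_p}U_I .
\end{equation}

\begin{lemma}\label{lemfour}
Suppose that $\psi\le\Psi$, that $\ph(I)\le\Theta|I|$ for $I\in\T$, and that $(h_I)$ is admissible. Then
$$\sum_{I\in\T}|I|\,\E(h_IY_I^4)\le C(L,\Psi)\,\Theta^2\Q .$$
\end{lemma}

\begin{proof}
Keep $\ep_p$ and $\ell_p$ fixed. Let $k(P)$ be the best constant in this inequality over all $\ph,\T,\Theta,h$. We may assume $\Theta=1$ and $\psi>0$. If $P$ consists of one prime then $|Y_I|\le L$, so $k(P)\le4L^2$ by \eqref{carl} and \eqref{doob}.

Let $P=P'\cup P''$, where $p^*=\max P'<\min P''$. Put $k=\max(k(P'),k(P''))$. We show that
\begin{equation}\label{rec}
k(P)\le k+C_\Psi\,\psi^{1/12}(1+k)^2 .
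\end{equation}
Split $z=(z',z'')$, $Y_I=Y_I'+Y_I''$ and $\Q=\Q'+\Q''$ accordingly. The family $\E(h_I\mid z')$ is admissible for $P'$, so
\begin{equation}\label{r1}
\sum_{I\in\T}|I|\,\E(h_IY_I'^4)\le k\Q'.
\end{equation}
Put $U(x)=\max\{|Y_I'|:x\in I\in\T_{p^*}\}$. For each $z'$ assign every $x$ to one interval at which this maximum is attained. The proportions of the intervals $I$ which are assigned to $I$ form another admissible family for $P'$. Hence
\begin{equation}\label{r2}
\E\sum_xU(x)^4\le k\Q'.
\end{equation}

Now fix $z'$. The term $Y_I''$ vanishes unless $I\in\T_{p^*}$. It is the quantity $Y_I$ formed with the set $P''$ and the function $\ph'(n)=\ph(n)\prod_{p\in P'}v_p(n-z_p)$. The mean of $\ph'$ over $I\in\T_{p^*}$ is at most $1+|Y'_I|$. The functions $h_I(z',\cdot)$ are admissible for $P''$.

Let $0<\delta\le1$ and $U_I=\max\{|Y'_{H}|:I\subseteq H\in\T_{p^*}\}$. Divide $\T_{p^*}$ into the forests
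$$\mathcal S_0=\{I:U_I\le\delta\},\qquad \mathcal S_i=\{I:2^{i-1}\delta<U_I\le2^i\delta\}\quad(i\ge1).$$
Apply the definition of $k(P'')$ to $\ph'$ on $\mathcal S_0$ and average over $z'$. We get
\begin{equation}\label{r3}
\E\sum_{I\in\mathcal S_0}|I|h_IY_I''^4\le k(1+\delta)^2\Q''.
\end{equation}
By \eqref{Qtriv}, the corresponding sum over $\mathcal S_i$, for fixed $z'$ and $i\geq 1$, is
$$\ll_\Psi k\psi(1+2^i\delta)^4\,\#\{x:U(x)>2^{i-1}\delta\}.$$
Summing over $i$ and using \eqref{r2},
\begin{equation}\label{r4}
\E\sum_{i\ge1}\sum_{I\in\mathcal S_i}|I|h_IY_I''^4\ll_\Psi k^2\psi\delta^{-4}\Q'.
\end{equation}
Finally, \eqref{carl}, \eqref{doob} and the orthogonality of the $D_{I,p}$ give
\begin{equation}\label{r5}
\E\sum_{I\in\mathcal S_0}|I|h_IY_I'^4\le\delta^2\sum_{I\in\T_{p^*}}|I|\,\E(h_IY_I'^2)\le4\delta^2\Q'.
\end{equation}
By convexity $(u+v)^4\le(1+\eta)^3(u^4+\eta^{-3}v^4)$ for $\eta>0$. Use this with $u=Y_I''$ on $\mathcal S_0$ and with $u=Y'_I$ elsewhere. From \eqref{r1} and \eqref{r3}--\eqref{r5} we obtain
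$$k(P)\le(1+\eta)^3\Big((1+\delta)^2k+\eta^{-3}\big(4\delta^2+C_\Psi k^2\psi\delta^{-4}\big)\Big).$$
The choice $\eta=\min(1,\psi)^{1/12}$, $\delta=\eta^2$ proves \eqref{rec}.

Every $P$ consists of an initial segment, one prime and a final segment, where the segments may be empty and each carries at most half of $\psi(P)$. Two applications of \eqref{rec} join the three parts. Choose $C_1$ with $C_1(1-2^{-1/12})=2C_\Psi(4L^2+2)^2$. Induction on $\#P$ then shows that
$$k(P)\le4L^2+C_1\psi(P)^{1/12}\quad\text{whenever }C_1\psi(P)^{1/12}\le1 .$$
A bounded number of further bisections covers all $\psi\le\Psi$.
\end{proof}

We shall often consider real numbers $a_p$ and a positive nondecreasing function $B$ such that
\begin{equation}\label{H}
\max_{p\le N}|a_p|\le B(N),\qquad\sum_{p\le N}\frac{a_p^2}p\le B(N)^2\qquad(N\ge1).
\end{equation}
In this situation $B_J$ denotes the largest integer power of two not exceeding $B(2^{J-2})$.

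\begin{lemma}\label{lemsmall}
{\rm(a)} Assume \eqref{H} and let $t$ be real. The kernels $V_J=\exp\big(tB_J^{-1}\sum_{p\le J/8}a_p\xi_p\big)$ satisfy $\|V\|_*\ll_t1$.

{\rm(b)} Suppose that $|\ep_p|\le L$, $1+\ep_p\xi_p\ge0$ and $\sum\ep_p^2/p\le\Psi$, where $\Psi\ge1$. The kernels $V_J=\prod_{p\le J/8}(1+\ep_p\xi_p)$ satisfy $\|V\|_*\ll_L\Psi^2$.
\end{lemma}

\begin{proof}
Let $G\subset\Z$ be finite. Suppose that for each $x\in G$ an interval $I(x)\ni x$ has been chosen from some block. Let $\T$ be the smallest forest containing these intervals. Let $P$ consist of the primes $p\le J/8$, where $J$ is the largest block that occurs. Put $\ell_p=2^{J(p)}$, where $J(p)$ is the first block with $p\le J(p)/8$. For $I$ in block $J$ the conditions $\ell_p\le|I|$ and $p\le J/8$ are then equivalent. With $Q=\prod_{p\in P}p$ define
$$h_I(z)=\frac Q{2|I|}\,\#\{x\in G:I(x)=I,\ x\equiv z\bmod Q\}.$$
Put $Q_p=\prod_{p'\le p}p'$, so that $Q_p\le\ell_p$. The left side of \eqref{adm} vanishes if $|H|<\ell_p$. Otherwise it is at most $\frac12Q_p\,\#\{x\in H:x\equiv z\bmod Q_p\}\le|H|$. So $(h_I)$ is admissible. For arbitrary functions $U_I$ we have
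\begin{equation}\label{lin}
\sum_I|I|\,\E(h_IU_I)=\frac12\sum_{x\in G}U_{I(x)}(x).
\end{equation}

(a) Consider the blocks on which $B_J$ takes a fixed value $b$. By \eqref{expreal} and \eqref{H}, on these blocks $V_J\ll\prod_{p\le J/8}(1+\ep_p\xi_p)$, where $\ep_p\ll|a_p|/b$ does not depend on $J$. The primes involved satisfy $|a_p|\le2b$ and $\sum a_p^2/(pb^2)\le4$. For good $I$ we have $V_J[\ph,I](x)\ll1+|Y_I(x)|$.

Let $G$ be a finite set of points with $|Y_{I(x)}(x)|>1$, where $I(x)$ is a good interval from one of these blocks. By \eqref{lin} and Lemma \ref{lemfour}, $\#G\ll\Q$. It is enough to show that the sum of these bounds over all values $b$ is $O(\|\ph\|_1)$.

The mean of $\xi_p(n-z_p)\xi_p(n'-z_p)$ is $\one_{p\mid n-n'}/p-1/p^2$. A leaf $I$ of $\T_p$ satisfies $|I|\ge p$ and $\ph(I)\le2|I|$. Separating the $n'$ with $\ph(n')\le\sqrt p$, we find
$$|I|\,\E D_{I,p}^2\ll\frac{\ep_p^2}{p|I|}\sum_{\substack{n,n'\in I\\ p\mid n-n'}}\ph(n)\ph(n')\ll\frac{a_p^2}{pb^2}\sum_{n\in I}\ph(n)\big(p^{-1/2}+\one_{p<\ph(n)^2}\big).$$
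We sum the coefficient of a fixed $\ph(n)$ over $p$ and $b$. Since $b\ge|a_p|/2$ runs over powers of two, the first term gives $O(\sum p^{-3/2})$.

For the second term let $J_1$ be the first block with $\ph(n)<2^{2J_1}$. The point $n$ lies in no good interval of an earlier block. By \eqref{H},
$$\sum_{p<\ph(n)^2}a_p^2/p\le4B_{8J_1}^2 ,$$
so the values $b\ge B_{8J_1}$ contribute $O(1)$ together. The only other possible values are $B_{J_1}$, $B_{2J_1}$ and $B_{4J_1}$, and each contributes at most $4$.

(b) Cut $P$ into $r\ll\Psi$ consecutive parts $P_i$ with $\psi(P_i)\ll_L1$, and write $Y_I=\sum_iY_I^{(i)}$ accordingly. We claim that
\begin{equation}\label{piece}
\sum_I|I|\,\E\big(h_I\one_{|Y^{(i)}_I|>\lambda}\big)\ll\|\ph\|_1/\lambda .
\end{equation}
We may take $\lambda=1$. Fix the coordinates preceding $P_i$ and multiply $\ph$ by the corresponding factors $v_p$. This gives a function $\ph'$ with $\E\|\ph'\|_1=\|\ph\|_1$. The intervals which are not good for $\ph'$ contribute at most $\|\ph'\|_1$, by \eqref{adm} with $p=\min P_i$. The good ones contribute $O(\|\ph'\|_1)$, by Lemma \ref{lemfour} and \eqref{Qtriv}. This proves \eqref{piece}.

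If $V_J[\ph,I](x)>\lambda$, then one of the $r+1$ numbers $\ph(I)/|I|$, $Y_I^{(i)}(x)$ exceeds $\lambda/(r+1)$. So (b) follows from \eqref{lin}, \eqref{piece} and $\|1\|_*\le1$.
\end{proof}

We turn to the larger primes, whose product can exceed the length of the interval. Let $\|\cdot\|$ denote the $L^2$ norm over a period, with normalized measure. Suppose that $|\gamma(d)|\le\prod_{p\mid d}b_p$, where $0\le b_p\le L$ and $\sum b_p^2/p\le\Psi$. Put $r_p(k)=b_p^2\gcd(p,k)/p^2$. For $0\le\ph'\le\ph$, expanding the square gives
\begin{equation}\label{norm}
\big\|\gamma(d)\xi_d[\ph',I]\big\|^2\le\frac1{|I|^2}\sum_{n,n'\in I}\ph'(n)\ph'(n')\prod_{p\mid d}r_p(n-n').
\end{equation}
The frequencies of $\xi_d$ are reduced fractions with denominator $d$. So if $I$ is in block $J$ and $W=\sum_{d\le2^{J/2}}\gamma(d)\xi_d$, the dual form of the large sieve gives
\begin{equation}\label{LS}
\sum_{x\in I}|W[\ph',I](x)|^2\le2|I|\sum_d\big\|\gamma(d)\xi_d[\ph',I]\big\|^2 .
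\end{equation}

\begin{lemma}\label{lemhigh}
Suppose in addition that $I$ is good and that every $d$ occurring in $W$ has a prime factor greater than $J^\kappa$. Then
$$\sum_{x\in I}|W[\ph',I](x)|^2\ll_Le^{\Psi}\Big(\frac1{|I|}\sum_{n\in I}\ph'(n)^2+J^{1-\kappa}\ph'(I)\Big).$$
\end{lemma}

\begin{proof}
The sum $\sum_d\prod_{p\mid d}r_p(k)$ is always at most $e^\Psi$. If $0<|k|<2^{2J}$, then $k$ has at most $2J$ prime factors, and the sum is at most $e^\Psi\sum_{p>J^\kappa}r_p(k)\ll e^\Psi J^{1-\kappa}$. Now use \eqref{norm}, \eqref{LS} and $\ph'(I)\le|I|$.
\end{proof}

\begin{lemma}\label{lemlarge}
For each $J$ let $R_J=\sum_{J/8<p\le2^{J/20}}u_{J,p}\xi_p$, where the coefficients are real, $|u_{J,p}|\le L$ and $\sum_pu_{J,p}^2/p\le\Psi$. Put $V_J(k)=e^{|R_J(k)|}$ for $1\le k\le2^{2J}$, and $V_J(k)=0$ otherwise. Then $\|V\|_*\le Ce^{C\Psi}$ with $C=C(L)$.
\end{lemma}

\begin{proof}
\emph{Step 1: a majorant.} Let $R_{J,m}$ be the part of $R_J$ with $p\le2^{J/(20m)}$. An integer $1\le k\le2^{2J}$ has at most $40m$ larger prime factors. Hence $|R_J(k)-R_{J,m}(k)|\le C_0m$ for some $C_0=C_0(L)\ge1$. If $|R_J(k)|\ge4C_0$, choose an even $m\ge2$ with $2C_0m\le|R_J(k)|\le4C_0m$. Then $|R_{J,m}(k)|\ge m$. Since $m!\le m^m$, it follows that on all of $\Z$
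$$V_J\le e^{4C_0}+\sum_{m\ge2\text{ even}}\frac{(e^{4C_0}R_{J,m})^m}{m!}.$$
By \eqref{power} we conclude that $V_J\le Ce^{C\Psi}(1+|W_J|)$, where
$$W_J=\sum_{1<d\le2^{J/20}}\gamma(d)\xi_d,\qquad|\gamma(d)|\le\prod_{p\mid d}b_p,\quad b_p=C|u_{J,p}| .$$
It is enough to prove
\begin{equation}\label{goal}
\sum_x\sup_{I\ni x\text{ good}}|W_J[\ph,I](x)|^2\ll e^{C\Psi}\|\ph\|_1,
\end{equation}
where $J$ is the block of $I$.

For the terms in which $d$ has a prime factor greater than $J^3$, sum Lemma \ref{lemhigh} over all good intervals. This gives \eqref{goal} for these terms, by \eqref{diag} and because block $J$ contains $J$ lengths.

Call the primes in $(J/8,J^3]$ \emph{medium}. Their reciprocals have a bounded sum. Let $\nu(k)$ be the number of medium primes dividing $k$, so that $\nu(k)\ll J/\log J$ for $0<|k|<2^{2J}$. Fix $D\ge1$. From now on $W_J$ retains only the $d$ which are products of $D$ medium primes. By Minkowski's inequality it suffices to prove \eqref{goal} for these kernels with the bound $c_D\|\ph\|_1$, where $c_D$ stands for a quantity of the form $C^D/D!$.

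We may ignore the blocks with $W_J=0$. In the others $(J/8)^D\le2^{J/20}$, so that
$$K:=J^{5D}\le2^{J/2}.$$
For a good interval $I$ of block $J$, call $n\in I$ \emph{near} if $K\sigma(n)>|I|$, and \emph{far} otherwise. Split $\ph$ on $I$ into $\ph^{\rm near}+\ph^{\rm far}$.

\emph{Step 2: the near points.} The sum of $r_p(k)$ over the medium primes is $O(1)$ for $k=0$ and $O(1/\log J)$ for $0<|k|<2^{2J}$. Also $\sum_d\prod_{p\mid d}r_p\le(\sum r_p)^D/D!$. So \eqref{norm} and \eqref{LS} give
$$\sum_{x\in I}|W_J[\ph^{\rm near},I](x)|^2\le c_D\Big(\frac1{|I|}\sum_{n\in I}\ph(n)^2+\frac{\ph^{\rm near}(I)}{\log J}\Big).$$
A near point satisfies $2^{J/2}<\sigma(n)<2^{2J}$. It is therefore near in at most two blocks, and for at most $5D\log_2J$ lengths in each. By \eqref{diag}, the sum over all good $I$ is at most $c_D\|\ph\|_1$.

\emph{Step 3: a random modulus for the far points.} Fix the block $J$. If $K\sigma(n)<2^{2J}$, let $H(n)$ be the interval of length $\max(2^J,K\sigma(n))$ containing $n$. It is good, and $n$ is far for an interval $I\ni n$ of the block exactly when $H(n)\subseteq I$. Let $\ph_H$ be the restriction of $\ph$ to $\{n:H(n)=H\}$, and put $m_H=\ph_H(H)/|H|$.

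Select the medium primes independently with probabilities $\theta_p=cJ/(p\log J)$, and let $Q$ be the product of those selected. For a small absolute $c$ we have $\theta_p\le1$ and $\E\log_2Q\le J/4$. By Markov's inequality, for every $d$ occurring in $W_J$,
$$\pi_d:=\mathbb P(d\mid Q,\ Q\le2^J)\ge\frac12\prod_{p\mid d}\theta_p .$$
Define the $Q$-periodic functions
$$F_H^Q=\one_{Q\le2^J}\sum_{d\mid Q}\pi_d^{-1}\gamma(d)\xi_d[\ph_H,H].$$
Then
$$W_J[\ph^{\rm far},I]=\E_Q\frac1{|I|}\sum_{H\subseteq I}|H|F_H^Q .$$
At a point $z$, the expression under $\E_Q$ is at most the mean over $y\in I$ of $\Phi(y,z)=\sum_{H\ni y}|F^Q_H(z)|$ in absolute value. Let $\Phi^*(x,z)$ be the supremum of these means over $I\ni x$, $|I|\ge2^J$. It is constant in $x$ on intervals of length $2^J$. When $Q\le2^J$, each class modulo $Q$ meets such an interval in at most $2^{J+1}/Q$ points. Hence, with $z$ uniform modulo $Q$,
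$$\sum_x\Phi^*(x,x)^2\le2\,\E_z\sum_x\Phi^*(x,z)^2\le8\,\E_z\sum_y\Phi(y,z)^2$$
by Doob's inequality. The inequalities of Jensen and Minkowski now yield
\begin{equation}\label{far}
\sum_x\max_{I\ni x}|W_J[\ph^{\rm far},I](x)|^2\le8\sum_y\Big(\sum_{H\ni y}\rho_H\Big)^2,
\end{equation}
where $I$ runs over the good intervals of the block and
$$\rho_H^2=\E_Q\|F_H^Q\|^2=\sum_d\pi_d^{-1}\big\|\gamma(d)\xi_d[\ph_H,H]\big\|^2 .$$

The sum of $r_p(k)/\theta_p$ over the medium primes is $O(J^2)$ for $k=0$. For $0<|k|<2^{2J}$ it is $O(\eta(k))$, where $\eta(k)=(1+\nu(k))J^{-1}\log J\ll1$. Since $\ph_H\le|H|/K$, we get from \eqref{norm}
\begin{equation}\label{rho}
\rho_H^2\le c_D\Big(J^{-3}m_H+\frac1{|H|^2}\sum_{n\ne n'}\ph_H(n)\ph_H(n')\eta(n-n')\Big).
\end{equation}

\emph{Step 4: summation over the blocks.} Consider first the $H$ with $|H|>2^J$. By \eqref{rho}, $\rho_H^2\le c_D(J^{-3}m_H+m_H^2)$. Each $y$ lies in at most $J$ of these intervals, and
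$$\sum_y\Big(\sum_{H\ni y}m_H\Big)^2\le2\sum_Hm_H\ph(H)\le2\sum_H|H|m_H .$$
So their contribution to \eqref{far} is at most $c_D\sum_H|H|m_H$. This counts only points with $2^{J/2}<\sigma(n)<2^{2J}$. Its sum over $J$ is therefore at most $c_D\|\ph\|_1$.

Now let $|H|=2^J$. By symmetry we may restrict the double sum in \eqref{rho} to $\sigma(n')\le\sigma(n)$, and then $\ph(n')\le\sigma(n)$. Fix $n$ and put $s=\lceil\sqrt J+3\log\sigma(n)/\log J\rceil$. The number of $0<|k|<|H|$ with $\nu(k)\ge s$ is at most
$$\frac{2|H|}{s!}\Big(\sum_{p\text{ medium}}\frac1p\Big)^s\le|H|J^{-s/3}\le\frac{|H|}{J\sigma(n)} .$$
For the other $k$ we have $\eta(k)\le sJ^{-1}\log J$. As $\ph(H)\le|H|$, it follows that
$$|H|\rho_H^2\le c_D\sum_n\ph_H(n)\Big(\frac{\log J}{\sqrt J}+\frac{\log\sigma(n)}J\Big).$$
Here $\sigma(n)\le2^J$, and $J$ runs over powers of two. So the sum over $H$ and $J$ is again at most $c_D\|\ph\|_1$. This proves \eqref{goal}.
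\end{proof}

\section{Main results}

\begin{theorem}\label{thadd}
Let $g\ge0$ be a nonzero additive function and put $A(N)=\sum_{p\le N}g(p)/p$. Suppose that $g(p^j)\le CjA(p)$ for all $p$ and $j$. Then $\sup_N|\mathcal M_{g,N}f|$ satisfies a weak $(1,1)$ inequality, and $g$ is a good weight in $L^1$. If $A(N)\to\infty$, then for every ergodic system and every $f\in L^1$
$$\lim_{N\to\infty}\mathcal M_{g,N}f(x)=\int_Xf\,d\mu\quad\text{for a.e. }x .$$
\end{theorem}

\begin{theorem}\label{thmult}
Let $w$ be a divisor-bounded multiplicative function.

{\rm(a)} Suppose that $\sum_{n\le N}|w(n)|^q\ll N$ for some $q>1$. Then
$$\sup_N\frac1N\sum_{n\le N}|w(n)f(T^nx)|$$
satisfies a weak $(1,1)$ inequality. The averages $\frac1N\sum_{n\le N}w(n)f(T^nx)$ converge a.e.\ for every ergodic system and every $f\in L^1$ if and only if $w$ has a mean value on every arithmetic progression.

{\rm(b)} If $w\ge0$ and $\sum_p(w(p)-1)^2/p<\infty$, then $w$ is a good weight in $L^1$.
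\end{theorem}

We deduce the theorems from two maximal inequalities, in which $T$ need not be ergodic. For real numbers $a_p$ write $a(n)=\sum_{p\mid n}a_p$ and $A(N)=\sum_{p\le N}a_p/p$.

\begin{proposition}\label{propTK}
For every $t>0$ there is a constant $C_t$ with the following property. If $a_p$ and $B$ satisfy \eqref{H}, then for all $f\in L^1$ and $\lambda>0$
$$\mu\Big\{x:\sup_N\frac1N\sum_{n\le N}\exp\Big(t\,\frac{|a(n)-A(N)|}{B(N)}\Big)|f(T^nx)|>\lambda\Big\}\le C_t\frac{\|f\|_1}\lambda .$$
\end{proposition}

\begin{proposition}\label{propq}
Suppose that the $a_p$ are bounded, and that for some $c>0$ the sums $\sum_{p\le N}(e^{a_p}-1+ca_p^2)/p$ are bounded above. Then $\sup_N\frac1N\sum_{n\le N}e^{a(n)}|f(T^nx)|$ satisfies a weak $(1,1)$ inequality, with a constant independent of the system.
\end{proposition}

Once a weak $(1,1)$ inequality is known, Banach's principle reduces convergence to a dense set of functions. For an ergodic system we can use the span of the eigenfunctions and of the bounded functions orthogonal to all eigenfunctions. Functions of the second kind satisfy \eqref{corr} along a.e.\ orbit. So do the eigenfunctions whose eigenvalue is not a root of unity.

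\begin{proof}[Proof of Theorem \ref{thadd}]
We may assume $C\ge1$. Put $a_p=g(p)$ and let $p_0$ be the first prime with $a_p>0$. Then \eqref{H} holds with $B(N)=C\max(A(N),A(p_0))$. For $N\ge p_0$ and $n\le N$ we have
$$\frac{a(n)}{A(N)}\ll\exp\frac{|a(n)-A(N)|}{B(N)},\qquad|g(n)-a(n)|\ll\sum_{p^j\mid n,\ j\ge2}jA(p).$$
Counting the $n$ which are exactly divisible by $p$ gives $S_{g,N}\ge NA(N)/4$. Proposition \ref{propTK} bounds the maximal function coming from $a$. The one coming from $g-a$ is $\ll\sum_{p}\sum_{j\ge2}jp^{-j}f^*_{p^j}$, where $f_s^*$ is the ordinary ergodic maximal function of $|f|$ for $T^s$. The Stein--Weiss lemma applies to this sum, and the weak $(1,1)$ inequality follows.

If $A(N)$ is bounded, then $g$ is a limit in mean of periodic functions. Convergence for bounded $f$ then follows from Birkhoff's theorem for the powers of $T$.

Suppose that $A(N)\to\infty$. Then $\sum_{n\le N}|g(n)-a(n)|=o(NA(N))$, so for bounded $f$ we may replace $g$ by $a$. Since $\sum_{p\le N}a_p\ll A(N)N/\log N$, we have $S_{g,N}\sim NA(N)$. For a root of unity $\zeta\ne1$,
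$$\sum_{n\le N}a(n)\zeta^n=\sum_{p\le N}a_p\sum_{m\le N/p}\zeta^{pm}=o(NA(N)),$$
because the inner sum is $O_\zeta(1)$ for all but at most one $p$. Finally, Lemma \ref{lemDK} applies to $w_N=a/A(N)$ with $q=2$ and $c_p=1$. So the limit is $\int f\,d\mu$ on a dense set, and hence on $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmult}]
Let $|w|\le\tau^k$. If $|w(p)|\le e^{a_p}$ for all $p$, then
\begin{equation}\label{sqfull}
|w(n)|\le\sum_{sm=n,\ s\text{ squarefull}}\tau(s)^ke^{a(m)} .
\end{equation}
Recall that the sum of $s^{-\theta}$ over the squarefull numbers converges for $\theta>1/2$.

(a) With $\theta=1+1/\log N$ we have $\prod_p(1+|w(p)|^qp^{-\theta})\le\sum_n|w(n)|^qn^{-\theta}\ll\log N$. Hence $\sum_{p\le N}(|w(p)|^q-1)/p$ is bounded above. Put $\delta=(1-1/q)/2$ and $a_p=\log\max(|w(p)|,\delta)$. For a small $c>0$,
$$e^{a_p}-1+ca_p^2\le\frac{|w(p)|^q-1}q .$$
For $|w(p)|\ge\delta$ this follows from the strict convexity of $u^q$ on $[\delta,2^k]$. For $|w(p)|<\delta$ it follows from $\delta-1<-1/q$. So Proposition \ref{propq} applies to every $T^s$. The maximal inequality follows from \eqref{sqfull} and the Stein--Weiss lemma with $c_s=\tau(s)^k/s$.

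We have $w(pm)=w(p)w(m)$ unless $p\mid m$. Factoring out the power of $p$ and using $\sum_{m\le M}|w(m)|\ll M$, we get
$$\sum_{m\le N/p}|w(pm)-w(p)w(m)|\ll N/p^2 .$$
So Lemma \ref{lemDK} applies with $w_N=w$. It remains to consider eigenfunctions whose eigenvalue is a root of unity. For these the averages converge if $w$ has a mean value on every progression. Rotations of finite cyclic groups show that this condition is necessary.

(b) Call $p$ exceptional if $w(p)<1/2$. Put $a_p=0$ for these primes and $a_p=\log w(p)$ for the others. Then $\sum a_p^2/p<\infty$, and the exceptional primes have a finite sum of reciprocals. Proposition \ref{propTK} applies with a constant $B$, and $e^{A(N/s)-A(N)}\ll(\log3s)^C$ for $s\le N$. By \eqref{sqfull} and the Stein--Weiss lemma, the averages
\begin{equation}\label{normavg}
\frac1{Ne^{A(N)}}\sum_{n\le N}w(n)f(T^nx)
\end{equation}
satisfy a weak $(1,1)$ maximal inequality. The same argument for $w^2$, $2a_p$ and $f=1$ shows that $we^{-A(N)}$ has a bounded mean square on $[1,N]$.

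For an integer $y$ consider the periodic function
$$w_y(n)=e^{-A(y)}\prod_{p\le y,\ p^j\|n}w(p^{\min(j,y)}).$$
Its mean and its mean square are products of positive local factors. These factors are $1+O(a_p^2/p+p^{-2})$, or $1+O(1/p)$ at exceptional primes. So the mean is bounded below and the mean square is bounded above, uniformly in $y$.

For $n\le N$ outside a set whose upper density tends to $0$ as $y\to\infty$, we have
$$w(n)e^{-A(N)}=w_y(n)\exp\sum_{y<p\le N}a_p\xi_p(n).$$
By the Tur\'an--Kubilius inequality the last sum has mean square $\ll\sum_{p>y}a_p^2/p$. Therefore
$$\lim_{y\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n\le N}|w(n)e^{-A(N)}-w_y(n)|=0 .$$
So \eqref{normavg} converges a.e.\ for bounded $f$, and hence for all $f\in L^1$. For $f=1$ the limit is positive, and (b) follows on taking quotients.
\end{proof}

It remains to prove the two propositions. They are reduced to the estimates of Section 2 by the following claim.

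\begin{claim}\label{cltrans}
Let $\|V\|_*<\infty$. Suppose that the weights $v_N(k)\ge0$, $1\le k\le N$, are at most $C$ for $N\le2^{J_0}$, and that $v_N(k)\le V_J(k)$ whenever $2^{J-2}<N<2^{2J}$. Then $\sup_N\frac1N\sum_{k\le N}v_N(k)|f(T^kx)|$ satisfies a weak $(1,1)$ inequality with constant $O(C+\|V\|_*)$.
\end{claim}

\begin{proof}
The range $N\le2^{J_0}$ is covered by the maximal ergodic theorem. For the other $N$, Calder\'on's transference principle \cite{C} lets us work on $\Z$. Let $G$ be a finite set of points $x$ with $\frac1N\sum_{k\le N}v_N(k)\ph(x+k)>\lambda$ for some $N=N(x)>2^{J_0}$.

Translate the dyadic grid at random. With probability at least $1/2$, the segment $[x,x+N]$ lies in a grid interval $I$ with $2N\le|I|<4N$. In that case the block $J$ of $I$ satisfies $2^{J-2}<N<2^{2J}$, so $V_J[\ph,I](x)>\lambda/4$. Some translation works for half of $G$. Hence $\#G\le8\|V\|_*\|\ph\|_1/\lambda$.
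\end{proof}

\begin{proof}[Proof of Proposition \ref{propTK}]
For $k\le N$ we have $a(k)-A(N)=\sum_{p\le N}a_p\xi_p(k)$. In particular the weights are $O_t(1)$ for $N\le2^{J_0}$. Let $2^{J-2}<N<2^{2J}$. At most $40$ primes greater than $2^{J/20}$ divide $k$, so the primes in this range contribute $O(B(N))$ to the sum. Put
$$S=\frac1{B_J}\sum_{p\le J/8}a_p\xi_p,\qquad R=\frac1{B_J}\sum_{J/8<p\le2^{J/20}}a_p\xi_p .$$
Since $B_J\le B(N)$, the weight at $k$ is $\ll_te^{2tS(k)}+e^{-2tS(k)}+e^{2t|R(k)|}$. Apply Lemma \ref{lemsmall}(a) to the first two terms and Lemma \ref{lemlarge} to the third. Claim \ref{cltrans} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propq}]
Let $A_J$, $\Psi_J$ and $S_J$ be the sums of $a_p/p$, $a_p^2/p$ and $a_p\xi_p$ over $p\le2^{J/20}$. For $1\le k\le2^{2J}$ we have $e^{a(k)}\ll V_J(k):=e^{A_J+S_J(k)}$. Put $V_J=0$ elsewhere. By Claim \ref{cltrans} we must show that $\|V\|_*<\infty$.

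Fix an integer $R\ge1$ and keep only the blocks with $R-1\le\Psi_J<R$. It suffices to prove that $\|V\|_*\ll e^{-cR/2}$ for these blocks, since we can then sum over $R$. On these blocks $R\ll\log J$. By \eqref{expreal} and the hypothesis,
\begin{equation}\label{mean}
e^{A_J}\le e^{A_J}\prod_{p\le2^{J/20}}\alpha_p(a_p)\ll e^{-cR}.
\end{equation}

Let $M$ be a large even integer, let $\kappa$ be a large constant, and put $m=MR$. Below, $C_1$ denotes constants independent of $M$ and $\kappa$. Write $S_J=S'+S''+S'''$, where $S'$ contains the primes $p\le J/8$ and $S''$ those with $J^\kappa<p\le2^{J/(20m)}$. The reciprocals of the remaining primes have sum $O_\kappa(\log m)$.

Let $E_m$ be the Taylor polynomial of degree $m$ of the exponential function. It is positive because $m$ is even, and $|e^u-E_m(u)|\le2^{-m}e^{3|u|}$. With $t=1+4M/c$ we also have $e^u\le e^{cR/4}+e^{-m}e^{t|u|}$. Apply the first inequality to $S''$ and the second to $S'''$. On $[1,2^{2J}]$ this gives
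$$V_J\ll U_J+2^{-m}\big(e^{3S'}+e^{9|S''|}+e^{3t|S'''|}\big),\qquad U_J=e^{A_J+cR/4}e^{S'}E_m(S'').$$
By Lemmas \ref{lemsmall}(b) and \ref{lemlarge}, the three kernels in the bracket have $\|\cdot\|_*\ll e^{C_1R}$. For the third the bound is in fact a power of $R$. So for large $M$ the second term is acceptable, and we are left with $U=(U_J)$.

By \eqref{exp} and \eqref{power},
$$U_J=\sum_{d\le2^{J/3}}\gamma(d)\xi_d,\qquad\gamma(d)\ll e^{C_1R}\prod_{p\mid d}C_1|a_p| .$$
For large $M$ the mean of $E_m(S'')$ is at most twice the mean of $e^{S''}$. So $\gamma(1)\ll e^{-3cR/4}$ by \eqref{mean}. For $d>1$ the sum of $\xi_d$ over consecutive integers is at most $d$ in absolute value. Since $R\ll\log J$, for $I$ in block $J$ we obtain
\begin{equation}\label{L1}
\frac1{|I|}\sum_{|k|<|I|}U_J(k)\ll\gamma(1)+e^{C_1R}2^{-J/4}\ll e^{-3cR/4}.
\end{equation}
Write $U_J=U_J^0+U_J^1$, where $U_J^0=\gamma(1)\prod_{p\le J/8}(1+\ep_p\xi_p)$ and $\ep_p$ is given by \eqref{expreal} with $u=a_p$. Every $d$ occurring in $U_J^1$ has a prime factor greater than $J^\kappa$.

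Put $K=e^{\kappa R}$ and $\lambda=e^{-cR/2}$. On a good interval $I$ let $\ph^{\rm near}$ be the restriction of $\ph$ to $\{n:K\sigma(n)>|I|\}$, and let $\ph^{\rm far}$ be the rest. Then
$$U_J[\ph,I]\le U_J[\ph^{\rm near},I]+U^0_J[\ph,I]+|U_J^1[\ph^{\rm far},I]| .$$
Each point is near for $O(R)$ lengths, so \eqref{L1} gives
$$\sum_{I\text{ good}}\sum_{x\in I}U_J[\ph^{\rm near},I](x)\ll Re^{-3cR/4}\|\ph\|_1\ll\lambda\|\ph\|_1 .$$
Lemma \ref{lemsmall}(b) gives $\|U^0\|_*\ll R^2e^{-3cR/4}\ll\lambda$. Finally, by Lemma \ref{lemhigh} and \eqref{diag},
$$\sum_{I\text{ good}}\sum_{x\in I}|U^1_J[\ph^{\rm far},I](x)|^2\ll e^{C_1R}\Big(\frac1K+\sum_JJ^{2-\kappa}\Big)\|\ph\|_1\ll\lambda^2\|\ph\|_1$$
if $\kappa$ is large, because $R\ll\log J$ on all the blocks considered. So each of the three terms exceeds $\lambda$ at $O(\|\ph\|_1)$ points. Hence $\|U\|_*\ll\lambda=e^{-cR/2}$.
\end{proof}

\end{document}
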